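\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\partial\mathbb{D}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Approximation by chaotic operators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian, Shi, Zhu and Hou proved that the Li--Yorke chaotic operators and the
distributionally chaotic operators on a Hilbert space have the same norm
closure, and they described it in spectral terms. We give a short proof which
uses only Baire's theorem, the Riesz decomposition and the basic properties of
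semi-Fredholm operators. It shows that trace class perturbations suffice, and it
extends to all complex Banach spaces. In a separate section we recover their
description of the interiors of the two sets without the Apostol--Morrel
theorem.
\end{abstract}

\maketitle

\section{Introduction}

It can be hard to decide whether a given operator is chaotic. Herrero
\cite{Her} found that the corresponding question up to small perturbations may
have a purely spectral answer: he determined the norm closure of the set of
hypercyclic operators. Tian, Shi, Zhu and Hou \cite{TSZH} (see \cite{HTZ} for
the journal version) did the same for Li--Yorke chaos and distributional chaos,
using the approximation theory of Hilbert space operators \cite{HER}. This
article is concerned with the following question.

\smallskip
{\bf Question:} Can the limits of chaotic operators be found without that
theory?
\smallskip

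We begin with the two notions of chaos, which go back to \cite{LY} and
\cite{SS}. Throughout, $H$ is a complex, separable, infinite dimensional Hilbert
space, $B(H)$ is the algebra of bounded operators on $H$, and $T\in B(H)$.

\begin{definition}
$T$ is \emph{Li--Yorke chaotic} if there is an uncountable subset of $H$ in
which any two distinct points $p,q$ satisfy
\[
\liminf_{n\to\infty}\|T^n(p-q)\|=0,\qquad \limsup_{n\to\infty}\|T^n(p-q)\|>0 .
\]
\end{definition}

\begin{definition}
Put $F^n_{pq}(\tau)=\frac1n\#\{0\le j<n:\|T^j(p-q)\|<\tau\}$. Then $T$ is
\emph{distributionally chaotic} if there are $\tau_0>0$ and an uncountable
subset of $H$ in which any two distinct points $p,q$ satisfy
\[
\limsup_{n\to\infty}F^n_{pq}(\tau)=1\ \text{ for all }\tau>0,\qquad
\liminf_{n\to\infty}F^n_{pq}(\tau_0)=0 .
\]
\end{definition}

The two classes are denoted by $LY(H)$ and $DC(H)$. Clearly
$DC(H)\subseteq LY(H)$, and both are invariant under multiplication by
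unimodular scalars. (Letting $\tau_0$ depend on the pair gives a class between
these two, so it does not affect the theorems below.)

We write $\T$ for the unit circle, and $\overline E$ and $E^0$ for the closure
and the interior of a set $E$. Let $\Phi_+$ be the class of operators with closed
range and finite dimensional kernel. An operator $A$ is semi-Fredholm if $A$ or
$A^*$ is in $\Phi_+$, and then $\ind A=\dim\Ker A-\dim\Ker A^*$. The set of
$\lambda$ for which $\lambda-T$ is semi-Fredholm is $\rho_{s-F}(T)$, and its
complement is $\sigma_{lre}(T)$. We use two textbook facts
\cite[Chapter III]{Mul}.
\begin{itemize}
\item[(F1)] $A\in\Phi_+$ if and only if $A$ is bounded below on some closed
subspace of finite codimension. In particular, $\Phi_+$ is open and is preserved
by restriction to closed invariant subspaces.
\item[(F2)] Being semi-Fredholm with a given index is preserved by sufficiently
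small perturbations and by compact perturbations.
\end{itemize}

Section 2 contains the complete proof of the main result, which is Theorem 2.8
of \cite{TSZH}.

\smallskip
{\bf I.} $\overline{DC(H)}=\overline{LY(H)}=E_1\cup E_2$, where
\begin{align*}
E_1&=\{T\in B(H):\ \T\cap\sigma_{lre}(T)\neq\emptyset\},\\
E_2&=\{T\in B(H):\ \T\subseteq\rho_{s-F}(T)\text{ and }
\Ker(\lambda-T)\ne\{0\}\text{ for all }\lambda\in\T\}
\end{align*}
(Theorem \ref{closure}).
\smallskip

Section 3, which is not needed for {\bf I}, applies the same lemmas to
Theorem 2.14 of \cite{TSZH}.

\smallskip
{\bf II.} $DC(H)^0=LY(H)^0=F$, where
\[
F=\{T\in B(H):\ \ind(\lambda-T)>0\text{ for some }\lambda\in\T\cap\rho_{s-F}(T)\}
\]
(Theorem \ref{interior}). The further results of \cite{TSZH}, such as those on
connectedness, are not treated here.
\smallskip

Let us compare our proof of {\bf I} with the one in \cite{TSZH}. To exclude
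chaos, that proof triangularizes $T$, analyses the singular points of
$\rho_{s-F}(T)$, splits them off by a similarity, and treats three diagonal
blocks by three different arguments. We look only at the closed span of a single
orbit which comes arbitrarily close to $0$. On that subspace the spectrum misses
the circle, so there are no singular points to analyse (Lemma \ref{cyclic}).

To produce chaos, \cite{TSZH} uses a theorem of Apostol, Foia\c{s} and
Voiculescu, the chaotic compact perturbation of the identity constructed in
\cite{HTS}, and the chaos of Cowen--Douglas operators \cite{HCC}. The last two
rest on an inductive construction of scrambled sets in \cite{HCC}. Berm\'udez,
Bonilla, Mart\'inez-Gim\'enez and Peris \cite{BBMP} later simplified that
construction, and rederived the Cowen--Douglas result using a theorem of M\"uller
and Vr\v{s}ovsk\'y. We replace all of these inputs by one observation: a
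convergent difference quotient of eigenvectors yields a Jordan block, and with it
chaos (Lemma \ref{criterion}). For both $E_1$ and $E_2$ the eigenvectors are
given by a one-line formula.

Several ingredients are known, although we prove them here. That a dense set of
orbits tending to $0$ and one orbit tending to infinity give distributional chaos
is shown in \cite{BBMP}, and the category approach to such statements is that of
\cite{BBMuP}. The use of eigenvectors to produce chaos goes back to Godefroy and
Shapiro \cite{GS}. The dense range argument in Lemma \ref{cyclic} is a version of
Kitai's argument for hypercyclic operators \cite{Kit}; compare \cite{Her} and,
for Li--Yorke chaos, \cite{BBMuP2}. The lemma contains the fact that uniformly
expansive operators are not Li--Yorke chaotic \cite{BCDMP}.

\section{Closures of the sets of distributionally chaotic and Li--Yorke chaotic
operators}

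We prepare three lemmas. The first two produce chaos and the third excludes it.

\begin{lemma}\label{criterion}
Suppose that $Tu_n=(1-s_n)u_n$, where $0<s_n<1$ and $s_n\to0$, and that
$(v-u_n)/s_n$ converges for some vector $v\neq0$. Then $T\in DC(H)$.
\end{lemma}

\begin{proof}
Call the limit $w$. Since $u_n\to v$, we have $Tv=v$. Hence
$(T-I)(v-u_n)/s_n=u_n$, and in the limit $Tw=w+v$. Thus $T^jw=w+jv$ and
$\|T^jw\|\to\infty$. The linear space $Z=\{x:T^jx\to0\}$ contains every $u_n$,
so its closure $Y$ contains $v$, and then also $w$.

For $k\ge2$ consider the open subsets of $Y$
\begin{align*}
U_k&=\bigcup_{n\ge1}\{x\in Y:\ \|T^jx\|<1/k\ \text{ for }n\le j<kn\},\\
V_k&=\bigcup_{n\ge1}\{x\in Y:\ \|T^jx\|>k\ \text{ for }n\le j<kn\}.
\end{align*}
They are dense in $Y$, because $U_k\supseteq Z$ and $V_k\supseteq w+Z$. By
Baire's theorem some $x$, necessarily nonzero, lies in all of them. Let $p\ne q$
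be points of the line $\mathbb{C}x$, and let $\tau>0$. For every large $k$ there
are $n,n'\ge1$ with $F_{pq}^{kn}(\tau)\ge1-1/k$ and $F_{pq}^{kn'}(\tau)\le1/k$.
So $T\in DC(H)$.
\end{proof}

\begin{lemma}\label{onto}
Let $M$ be a closed subspace with $(T-I)M=M$ and $1\in\sigma(T|_M)$. Then
$T\in DC(H)$.
\end{lemma}

\begin{proof}
The operator $A=(T-I)|_M$ is onto and not invertible. So it has a bounded right
inverse $R$, and $Av=0$ for some $v\ne0$ in $M$. For small $s>0$ put
$u_s=(I+sR)^{-1}v$. Applying $A$ to $u_s+sRu_s=v$ gives $Tu_s=(1-s)u_s$.
Moreover, $(v-u_s)/s=Ru_s\to Rv$ as $s\to0$, so Lemma \ref{criterion} applies.
\end{proof}

Consider the following condition on an operator $S$:
\begin{equation}\tag{$*$}\label{star}
\lambda-S\in\Phi_+\text{ for all }\lambda\in\T,\quad\text{and}\quad
\lambda-S\text{ is injective for some }\lambda\in\T .
\end{equation}

\begin{lemma}\label{cyclic}
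Suppose that $\liminf_n\|T^nx\|=0$. Let $M$ be the closed span of
$\{T^nx:n\ge0\}$ and let $S=T|_M$. Then $\lambda-S$ has dense range in $M$ for
every $\lambda\in\T$. If $S$ satisfies \eqref{star}, then $T^nx\to0$.
\end{lemma}

\begin{proof}
For $|\lambda|=1$, the range of $\lambda-S$ contains all the vectors
$x-\lambda^{-n}S^nx$. Its closure therefore contains $x$ and, being invariant
under $S$, equals $M$.

Assume \eqref{star}. Then these ranges are closed, so $\lambda-S$ is onto and
$\ind(\lambda-S)=\dim\Ker(\lambda-S)$ for $\lambda\in\T$. The index is constant
on $\T$ and vanishes at one point. Hence $\sigma(S)\cap\T=\emptyset$.

Let $S=S_1\dotplus S_2$ and $x=x_1+x_2$ be the Riesz decomposition, with
$\sigma(S_1)$ inside and $\sigma(S_2)$ outside the circle. By the spectral radius
formula, $\|S_1^n\|\to0$ and $\|S_2^{-n}\|\to0$. Since
$\|x_2\|\le\|S_2^{-n}\|\,\|S_2^nx_2\|$ and $\liminf_n\|S_2^nx_2\|=0$, we get
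$x_2=0$. Thus $T^nx=S_1^nx_1\to0$.
\end{proof}

\begin{theorem}\label{closure}
$\overline{DC(H)}=\overline{LY(H)}=E_1\cup E_2$. Moreover, for every
$T\in E_1\cup E_2$ there are operators $K$ of arbitrarily small trace norm such
that $T+K\in DC(H)$.
\end{theorem}

\begin{proof}
Note first that $T\notin E_1\cup E_2$ if and only if $T$ satisfies \eqref{star}.
Indeed, if $\T\subseteq\rho_{s-F}(T)$ and $\lambda-T$ is injective at one point
of $\T$, then the index is $\le0$ on all of $\T$, so all the kernels are finite
dimensional. The converse is clear.

\smallskip
\emph{First step: $E_1\cup E_2\subseteq\overline{DC(H)}$.} There are two ways in
which \eqref{star} can fail for $T$.

\emph{Case 1: $\lambda-T\notin\Phi_+$ for some $\lambda\in\T$.} Multiplying $T$
by $\bar\lambda$, we may assume that $\lambda=1$. Put $A=T-I$ and let
$0<\epsilon<1$. By (F1), $A$ is not bounded below on the orthogonal complement of
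any finite set, so we can choose orthonormal vectors $e_0,e_1,\dots$ with
$\sum_n\|Ae_n\|<\epsilon$. With $t_n=2^{-n}$, put
\begin{equation}\label{model}
h_0=0,\qquad h_1=e_0,\qquad h_n=t_ne_1-t_n^2e_n\quad(n\ge2).
\end{equation}
The operator $K=\sum_n\langle\,\cdot\,,e_n\rangle(\epsilon h_n-Ae_n)$ has trace
norm less than $3\epsilon$, and $(T+K-I)e_n=\epsilon h_n$. For $n\geq 2$ the
vector $u_n=e_0-t_n^2e_1+t_n^3e_n$ satisfies
\[
(T+K-I)u_n=\epsilon(-t_n^2e_0+t_n^4e_1-t_n^5e_n)=-\epsilon t_n^2u_n,
\qquad
\frac{e_0-u_n}{\epsilon t_n^2}\longrightarrow\frac{e_1}{\epsilon}.
\]
By Lemma \ref{criterion}, $T+K\in DC(H)$.

\emph{Case 2: for every $\lambda\in\T$, the operator $\lambda-T$ is in $\Phi_+$
and is not injective.} Let $M$ be the closed span of the eigenvectors of $T$ with
eigenvalues different from $1$. The subspace $(T-I)M$ of $M$ contains these
eigenvectors and is closed by (F1), so it equals $M$. The closed set
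$\sigma(T|_M)$ contains $\T\setminus\{1\}$, and hence contains $1$. By Lemma
\ref{onto}, $T$ itself is in $DC(H)$.

\smallskip
\emph{Second step: $\overline{LY(H)}\subseteq E_1\cup E_2$.} If $T$ satisfies
\eqref{star}, then by (F1) so does its restriction to any closed invariant
subspace. By Lemma \ref{cyclic}, $\liminf_n\|T^nx\|=0$ implies $T^nx\to0$, and
so $T\notin LY(H)$. Finally, \eqref{star} is an open condition: $\Phi_+$ is open,
$\T$ is compact, and an injective operator in $\Phi_+$ is bounded below. Hence
$T\notin\overline{LY(H)}$.

Since $DC(H)\subseteq LY(H)$, the two steps prove the theorem.
\end{proof}

\begin{remark}
Theorem \ref{closure} holds on every complex Banach space, with the nuclear norm
in place of the trace norm. The inner product was used only twice. The right
inverse in Lemma \ref{onto} still exists in Case 2, since the kernel there is
finite dimensional. In Case 1, construct a biorthogonal system $(e_n,f_n)$ by
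induction, as follows. Let $Q_n=I-\sum_{k<n}f_k(\cdot)e_k$, a projection with
range of finite codimension. By (F1) there is a unit vector $e_n\in\Ran Q_n$ with
$\|Q_n\|\,\|Ae_n\|<2^{-n}\epsilon$. Put $f_n=g_n\circ Q_n$, where $g_n$ is a
functional with $\|g_n\|=g_n(e_n)=1$. Take $t_n=2^{-n}/\|f_n\|$ in \eqref{model}.
Then $K=\sum_nf_n(\cdot)(\epsilon h_n-Ae_n)$ has nuclear norm at most
$5\epsilon$, and the rest is unchanged.
\end{remark}

\section{Interiors of the sets of distributionally chaotic and Li--Yorke chaotic
operators}

In \cite{TSZH}, the inclusion $LY(H)^0\subseteq F$ is deduced from the
Apostol--Morrel theorem on approximation by simple models \cite{AM}. We keep one
idea from that theory, namely to replace a diagonal corner of $T$ by a
multiplication operator on a space of analytic functions. By Lemma \ref{cyclic},
no model for the rest of $T$ will be needed.

Let $\Sigma\subseteq\T$ be compact and nonempty, let $0<\epsilon<1$, and put
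\[
\Omega=\{z\in\mathbb{C}:\dist(z,\Sigma)<\epsilon\},\qquad
d(z)=\dist(z,\mathbb{C}\setminus\Omega)\le1 .
\]
Let $m$ be area measure normalized by $m(\Omega)=1$. Let $G$ be the weighted
Bergman space of analytic functions $y:\Omega\to H$ with
\[
\|y\|^2=\int_\Omega\|y(z)\|^2d(z)^2\,dm(z)<\infty .
\]
It is a separable, infinite dimensional Hilbert space on which point evaluations
are bounded. Let $W$ be multiplication by $z$ on $G$. Let $J:H\to G$ send a
vector to the constant function with that value, so that $\|J\|\le1$.

\begin{lemma}\label{bergman}
\leavevmode
\begin{enumerate}
\item[(a)] $\|W-D\|\le4\epsilon$ for some operator $D$ which is diagonal in an
orthonormal basis of $G$ and has all its diagonal entries in $\Sigma$.
\item[(b)] If $\lambda\notin\overline\Omega$, then $\lambda-W$ is invertible and
$\|(\lambda-W)^{-1}J\|\le1$.
\item[(c)] If $\lambda\in\Omega$ and $(\lambda-W)y=g+Ja$, then
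$\|y\|\le8\|g\|/d(\lambda)+10\|a\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $1-\epsilon<|z|<1+\epsilon$ on $\Omega$, the operator $W$ is invertible
and the unitary $U$ in its polar decomposition satisfies $\|W-U\|\le\epsilon$.
Every $\mu\in\sigma(U)$ is an approximate eigenvalue of $U$, whereas
$\|(\mu-W)y\|\ge\dist(\mu,\Omega)\|y\|$. Hence $\dist(\mu,\Sigma)\le2\epsilon$.
The spectral theorem now gives a normal operator $D$, with finite spectrum
contained in $\Sigma$, such that $\|U-D\|\le3\epsilon$.

(b) The inverse is multiplication by $(\lambda-z)^{-1}$, and
$d(z)\le|\lambda-z|$.

(c) Put $r=d(\lambda)/4$. We have $d\le5r$ on the disk $|z-\lambda|<r$, and
$d\ge2r$ on the annulus $r\le|z-\lambda|<2r$, whose area is three times that of
the disk. The means of $\|y(z)\|^2$ over circles centred at $\lambda$ are
nondecreasing in the radius. So the disk contributes to $\|y\|^2$ at most three
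times as much as the annulus, and
\[
\|y\|^2\le4\int_{\{z\in\Omega:\,|z-\lambda|\ge r\}}
\frac{\|g(z)+a\|^2}{|\lambda-z|^2}\,d(z)^2\,dm(z).
\]
On the domain of integration, $d(z)\le4r+|z-\lambda|\le5|z-\lambda|$. Minkowski's
inequality gives $\|y\|\le2(\|g\|/r+5\|a\|)$.
\end{proof}

\begin{theorem}\label{interior}
$DC(H)^0=LY(H)^0=F$.
\end{theorem}

\begin{proof}
\emph{First step: $F\subseteq DC(H)^0$.} The set $F$ is open by (F2). After a
rotation, it is therefore enough to show that $T\in DC(H)$ when $A=T-I$ is
semi-Fredholm of positive index. Each $\Ran A^n$ has finite codimension and hence
is closed. Put $M=\bigcap_n\Ran A^n$. By (F2), every $\lambda\neq1$ near $1$ is
an eigenvalue of $T$. The eigenvectors lie in $M$, so $1\in\sigma(T|_M)$.

By Lemma \ref{onto}, it remains to check that $AM=M$. This is a classical fact
\cite{Kato}, and we recall the proof. The increasing spaces $\Ker A^n+\Ran A$
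have finite codimension, so they are constant for $n\ge N$, say. If $n\ge N$ and
$A^nu\in\Ker A$, then $u\in\Ker A^{n+1}\subseteq\Ker A^n+\Ran A$, whence
$A^nu\in\Ran A^{n+1}$. Thus $\Ker A\cap\Ran A^N\subseteq M$. Given $y\in M$,
write $y=Ax_n$ with $x_n\in\Ran A^n$. For $n\ge N$ we get
$x_N-x_n\in\Ker A\cap\Ran A^N\subseteq M$, and so $x_N\in\Ran A^n$. Hence
$x_N\in M$ and $y\in AM$.

\smallskip
\emph{Second step: $LY(H)^0\subseteq F$.} Let $T\notin F$. We approximate $T$ by
operators outside $LY(H)$. Put $\Sigma=\T\cap\sigma_{lre}(T)$. If
$\lambda\in\T\setminus\Sigma$, then $\lambda-T$ is in $\Phi_+$ and has index
$\le0$. It can then be made bounded below by an arbitrarily small finite rank
perturbation: use a multiple of a partial isometry with initial space
$\Ker(\lambda-T)$ and range in $\Ker(\lambda-T)^*$. If $\Sigma=\emptyset$, the
perturbed operator satisfies \eqref{star}, and we are done.

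Suppose that $\Sigma\ne\emptyset$. Fix $0<\epsilon<1$ and take $\Omega,G,W,J,D$
as above. The set $\T\cap\partial\Omega$ is finite, since each of its points lies
in a component of $\T\setminus\Sigma$ of length at least $\epsilon$, at distance
$\epsilon$ from an endpoint. After finitely many successively smaller
perturbations of the kind just described, we may assume that $\zeta-T$ is bounded
below for all $\zeta\in\T\cap\partial\Omega$. By (F2), neither $\Sigma$ nor the
indices have changed.

Let $\lambda_n\in\Sigma$ be the diagonal entries of $D$. Since
$(\lambda_n-T)^*\notin\Phi_+$, there are orthonormal vectors $e_n$ with
$\sum_n\|(\lambda_n-T)^*e_n\|$ as small as we like. After one more arbitrarily
small compact perturbation, which preserves the properties above, we may assume
that $T^*e_n=\bar\lambda_ne_n$. Identify the closed span of the $e_n$ with $G$,
and let $H_0$ be its orthogonal complement. On $H_0\oplus G$ we have
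\[
T=\begin{bmatrix}T_0&C\\0&D\end{bmatrix},\qquad\text{and we define}\qquad
T_\delta=\begin{bmatrix}T_0&C\\ \delta J&W\end{bmatrix}\quad(\delta>0),
\]
with $J$ restricted to $H_0$. Then $\|T_\delta-T\|\le4\epsilon+\delta$, so it
suffices to show that $T_\delta\notin LY(H)$ for small $\delta$. The equation
$(\lambda-T_\delta)(a,y)=(b,g)$ reads
\begin{equation}\label{system}
(\lambda-T_0)a=b+Cy,\qquad(\lambda-W)y=g+\delta Ja .
\end{equation}
Let $\liminf_n\|T_\delta^nx_0\|=0$, and let $S$ be the restriction of $T_\delta$
to the closed span $M$ of the orbit of $x_0$. We show that $S$ satisfies
\eqref{star}. The required smallness of $\delta$ will not depend on $x_0$.

\smallskip
\emph{Claim 1: $\lambda-S$ is invertible for $\lambda\in\Omega$.}

Evaluating the second equation of \eqref{system} at $z=\lambda$ gives
$\delta a=-g(\lambda)$. Together with Lemma \ref{bergman}(c), this shows that
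$\lambda-T_\delta$, and hence $\lambda-S$, is bounded below. By Lemma
\ref{cyclic}, $\ind(\lambda-S)=0$ for $\lambda\in\Sigma$. Every component of
$\Omega$ meets $\Sigma$, so the index is $0$ throughout $\Omega$.

\smallskip
\emph{Claim 2: for small $\delta$, $\lambda-S\in\Phi_+$ for all
$\lambda\in\T\setminus\overline\Omega$.}

By (F1), the operators $\lambda-T_0$ with $\lambda\in\T\setminus\Omega$ form a
compact subset of the open set $\Phi_+$. So for small $\delta$, Lemma
\ref{bergman}(b) shows that the Schur complement
$\lambda-T_0-\delta C(\lambda-W)^{-1}J$ is in $\Phi_+$ for all
$\lambda\in\T\setminus\overline\Omega$. Up to invertible factors,
$\lambda-T_\delta$ is the direct sum of this operator and $\lambda-W$. Thus
$\lambda-T_\delta\in\Phi_+$, and the claim follows from (F1).

\smallskip
\emph{Claim 3: if $\zeta\in\T\cap\partial\Omega$, then $\zeta-S$ is bounded below
for small $\delta$.}

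Choose $\eta>0$ such that $\lambda-T_0$ is bounded below uniformly for
$|\lambda-\zeta|<\eta$. The constants implicit in the sign $\lesssim$ will depend
only on this lower bound, on $\eta$ and on $\|C\|$. Let $x=(b,g)\in M$, and let
$\lambda\in\Omega$ with $|\lambda-\zeta|<\eta$. By Claim 1, \eqref{system} has a
solution $(a,y)$. Its first equation and Lemma \ref{bergman}(c) give
\[
\|a\|\lesssim\|b\|+\|y\|\lesssim\|x\|/d(\lambda)+\delta\|a\| .
\]
For small $\delta$ the last term can be absorbed on the left. Since
$g(\lambda)=-\delta a$, we obtain $d(\lambda)\|g(\lambda)\|\lesssim\delta\|x\|$.
At all other points $z$ of $\Omega$ we have
$\|g(z)\|\le\|(\zeta-z)g(z)\|/\eta$. Integration yields
\[
\|g\|\lesssim\delta\|x\|+\|(\zeta-W)g\| .
\]
Now $(\zeta-S)x=\bigl((\zeta-T_0)b-Cg,\ (\zeta-W)g-\delta Jb\bigr)$. Therefore
\[
\|g\|\lesssim\delta\|x\|+\|(\zeta-S)x\|,\qquad
\|b\|\lesssim\|(\zeta-S)x\|+\|g\| .
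\]
Hence $\|x\|\lesssim\delta\|x\|+\|(\zeta-S)x\|$, which proves the claim.

\smallskip
As $\T\cap\partial\Omega$ is finite, the three claims show that $S$ satisfies
\eqref{star} for all small $\delta$. By Lemma \ref{cyclic},
$T_\delta^nx_0\to0$. So $T_\delta\notin LY(H)$, which finishes the second step.
Since $DC(H)^0\subseteq LY(H)^0$, the theorem follows.
\end{proof}

\end{document}
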